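\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hdg}{\mathsf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{On additive group actions on arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the vector fields which generate regular actions of the additive group on an arbitrary variety $X$ in characteristic zero. For smooth $X$, they are the vector fields whose formal flow is algebraic and which act locally nilpotently on the algebra $\bigoplus_q H^q(X,\Omega^q_X)$. For singular $X$, one adds the corresponding algebras of the iterated singular loci. This removes the semi-affineness hypothesis from a theorem of Dubouloz and Liendo and weakens its integrability hypothesis. We also obtain a regularity criterion for rational actions of any connected algebraic group, compute the codimension of the union of the incomplete orbits, and show that the cohomology of the structure sheaf suffices for quasi-affine varieties but not in general.
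\end{abstract}
\maketitle

\section*{Introduction}

A vector field on an affine variety over a field $k$ of characteristic zero generates an action of the additive group $\Ga$ exactly when it is locally nilpotent on the coordinate ring. Dubouloz and Liendo extended this classical fact in two steps. They call a derivation $\partial$ of the function field $K_X$ of a variety $X$ \emph{rationally integrable} if all the series
\[
\exp(t\partial)(f)=\sum_{n\geq0}\frac{\partial^nf}{n!}t^n,\qquad f\in K_X,
\]
are rational functions of $t$, and they prove that these derivations correspond to rational $\Ga$-actions \cite[Theorem 1.5]{DL}. They then consider \emph{semi-affine} varieties, those which are proper over $\Spec\Gamma(X,\cO_X)$. On such a variety, a vector field generates a regular action if and only if it is rationally integrable and locally nilpotent on $\Gamma(X,\cO_X)$ \cite[Theorem 2.1]{DL}. The field $\partial/\partial x$ on the punctured plane shows that this statement fails for general varieties.

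Cid and Liendo \cite{CL} proved the analogous results for the multiplicative group, with the same restriction to semi-affine varieties in the regular case. There are also integrability and regularity criteria for other groups acting on affine varieties \cite{Kr,KZ}, and results on making birational flows regular by changing the model \cite{MN}. We know of no earlier criterion of this kind which decides regularity on a given, arbitrary variety.

We show that one obtains such a criterion by regarding $\Gamma(X,\cO_X)$ as the degree zero part of a larger ring. For smooth $X$ this is the commutative graded algebra
\[
\Hdg(X)=\bigoplus_{q\geq0}H^q(X,\Omega^q_X),
\]
on which every vector field induces a derivation, its Lie derivative. For singular $X$ we include in $\Hdg(X)$ the same groups for the iterated singular loci. We also say that $\partial$ has \emph{algebraic flow} if the series $\exp(t\partial)(f)$ are merely algebraic over $K_X(t)$. Our main result (Theorem \ref{thm:main}) is that \emph{on every variety $X$, regular $\Ga$-actions correspond bijectively to vector fields which have algebraic flow and are locally nilpotent on $\Hdg(X)$}. Neither normality nor quasi-projectivity is assumed. In fact, it suffices to check local nilpotency on $A=\Gamma(X,\cO_X)$, provided that $\Hdg(X)$ is a union of $\partial$-stable finitely generated $A$-modules. This proviso always holds on semi-affine varieties, so the theorem contains \cite[Theorem 2.1]{DL}, and improves it even in that case.

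The proof has two parts. The first gives a new characterization of rational actions (Theorem \ref{thm:rational}): an algebraic flow which is not rational always produces a global function which is not nilpotent for $\partial$. We construct this function from Wronskians and the positivity of the Hodge bundle, a technique which goes back to Arakelov \cite{Ar} and Viehweg \cite{Vi}. The second part is a regularity criterion for rational actions of any connected algebraic group (Theorem \ref{thm:group}). As in \cite[Proposition 2.4]{DL}, we embed $X$ in Zaitsev's equivariant partial completion \cite{Za}. We then contract the Hodge cycle class of a boundary component with a transverse velocity field, and observe that differentiation increases the order of its pole. Actions of Lie algebras on local cohomology along non-invariant subvarieties are familiar from Kempf's work \cite{Ke}.

The last section gives applications and shows that the hypotheses are needed. For a rationally integrable vector field on a smooth variety, the first degree in which local nilpotency fails is the codimension of the union of the incomplete orbits. On quasi-affine varieties, local nilpotency on $H^*(X,\cO_X)$ alone characterizes regular actions. In general, however, $H^*(X,\cO_X)$ cannot replace $\Hdg(X)$, already for smooth threefolds.

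\section{Rational actions and algebraic flows}

The field $k$ has characteristic zero. A \emph{reduced scheme} will mean a reduced separated $k$-scheme of finite type, and a \emph{variety} is a geometrically integral one. A \emph{vector field} on $X$ is a $k$-derivation $\partial:\cO_X\to\cO_X$. A reduced closed subscheme is \emph{invariant} if its ideal sheaf is $\partial$-stable. We use the following classical facts.

\begin{itemize}
\item[(F1)] Minimal primes over a $\partial$-stable ideal are $\partial$-stable. The irreducible components and the singular locus of a reduced scheme are invariant, and vector fields lift to the normalization \cite{Se66,Se67}. For a regular action of a connected algebraic group, a reduced closed subscheme is stable if and only if it is invariant under all velocity fields.
\item[(F2)] Let $B\subset B'$ be an integral extension of $k$-domains. A derivation of $B'$ which restricts to a locally nilpotent derivation of $B$ is locally nilpotent \cite{Va}.
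\item[(F3)] A variety with a regular $\Ga$-action has a nonempty stable affine open subset (Rosenlicht; see \cite[Corollary 4]{Br21}).
\end{itemize}

\subsection{Derivations with algebraic flow}

Let $K$ be a finitely generated field extension of $k$ and let $\partial$ be a $k$-derivation of $K$. We put $K_0=\Ker\partial$ and $\Nil(\partial)=\bigcup_n\Ker\partial^n$. The field $K_0$ is algebraically closed in $K$. The unique extension of $\partial$ to a finite extension of $K$ is again denoted by $\partial$.

\begin{defn}
The derivation $\partial$ has \emph{algebraic flow} if $\exp(t\partial)(f)\in K[[t]]$ is algebraic over $K(t)$ for every $f\in K$. A vector field on a reduced scheme has algebraic flow if this holds on the function field of each irreducible component.
\end{defn}

Since $\exp(t\partial)$ is a ring homomorphism, the condition can be checked on generators of $K$. For instance, $\frac{1}{2y}\frac{d}{dy}$ has algebraic flow $y\mapsto\sqrt{y^2+t}$ on $k(y)$, but it is not rationally integrable.

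\begin{lem}\label{lem:structure}
The derivation $\partial$ has algebraic flow if and only if $K$ is algebraic over $\Nil(\partial)$. If this holds and $\partial\neq0$, there is $s\in K$ such that $\partial s=1$, $\Nil(\partial)=K_0[s]$ and $K$ is finite over $K_0(s)$.
\end{lem}

\begin{proof}
The homomorphism $\exp(t\partial)$ sends $\Nil(\partial)$ into $K[t]$, so the condition is sufficient. Conversely, suppose that $F=\exp(t\partial)(f)$ is algebraic. Let $P=\sum p_{jl}u^jt^l$ generate the height one prime ideal of $K[t,u]$ consisting of the relations between $t$ and $F$. Normalize $P$ to have leading coefficient $1$ for some monomial order.

Let $\delta=\partial-\partial/\partial t$, where $\partial$ acts on coefficients. Since $\delta F=0$, the polynomial $\delta P$ is again a relation, hence a multiple of $P$. All its monomials are smaller than the leading monomial of $P$, so $\delta P=0$. This says that $\partial p_{jl}=(l+1)p_{j,l+1}$. Therefore all the $p_{jl}$ lie in $\Nil(\partial)$, and $P(0,u)\neq0$. As $P(0,f)=0$, the element $f$ is algebraic over $\Nil(\partial)$.

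If moreover $\partial\neq0$, then $\Nil(\partial)\neq K_0$. Choose $a$ with $\partial a\neq0=\partial^2a$ and put $s=a/\partial a$. Then $\partial s=1$. By induction, $\Ker\partial^n$ consists of the polynomials in $s$ over $K_0$ of degree less than $n$.
\end{proof}

\begin{lem}\label{lem:restriction}
If a vector field on a reduced scheme $X$ has algebraic flow, so does its restriction to every invariant reduced closed subscheme $Y$.
\end{lem}

\begin{proof}
By (F1) we may assume that $X$ and $Y$ are integral. Let $\cO$ be the local ring of $X$ at the generic point of $Y$, and let $V\subset K_X$ be a valuation ring dominating it, with residue field $\kappa\supset K_Y$. For $f\in\cO$, the series $F=\exp(t\partial)(f)$ lies in $\cO[[t]]$. Scale a relation $P(t,F)=0$ so that its coefficients lie in $V$ and one of them is a unit. Reducing it shows that the series $t^l\overline{F}^j\in K_Y[[t]]$ are linearly dependent over $\kappa$. They are then linearly dependent over $K_Y$.
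\end{proof}

\subsection{When an algebraic flow is rational}

All valuations below are discrete of rank one and trivial on $k$. We call a valuation $v$ of $K$ \emph{stable} if $\partial\cO_v\subset\cO_v$.

\begin{lem}\label{lem:log}
Let $v$ be a stable valuation of $K$ which is nontrivial on $K_0$. Let $v'$ extend $v$ to a finite extension $K'$ of $K$. Then $\partial u/u\in\cO_{v'}$ for all nonzero $u\in K'$.
\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer of $v$. Some element of $K_0$ has the form $\varepsilon\pi^n$, with $\varepsilon$ a unit and $n\neq0$. Hence $n\,\partial\pi/\pi=-\partial\varepsilon/\varepsilon\in\cO_v$.

Extend $\partial$ by continuity to the completion of $K$, and then to the completion of $K'$. The residue characteristic is zero, so $\widehat{\cO}_{v'}=\cO_1[\pi']$, where $\cO_1$ is finite \'etale over $\widehat{\cO}_v$ and $(\pi')^e=\varepsilon_1\pi$ for a unit $\varepsilon_1$ of $\cO_1$. The ring $\cO_1$ is $\partial$-stable, and $e\,\partial\pi'/\pi'=\partial\varepsilon_1/\varepsilon_1+\partial\pi/\pi\in\cO_1$. Thus $\widehat{\cO}_{v'}$ is $\partial$-stable. We conclude by writing $u$ as a unit times a power of $\pi'$.
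\end{proof}

\begin{prop}\label{prop:function}
Suppose that $\partial$ has algebraic flow but is not rationally integrable. Then there are an element $f\in K$ and a valuation $w$ of $K$ with the following properties.
\begin{enumerate}
\item $v(f)\geq0$ for every stable valuation $v$ of $K$.
\item $w(f)<0$, $w\geq0$ on $\Nil(\partial)$, and $w(\partial h)<w(h)$ whenever $w(h)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $s$ as in Lemma \ref{lem:structure}, and let $C$ be the smooth projective geometrically integral curve over $K_0$ with function field $K$. Then $\partial=d/ds$. The map $s:C\to\mathbb{P}^1$ has degree at least two, since $d/ds$ is rationally integrable on $K_0(s)$. The affine line is geometrically simply connected, so the set $R\subset C$ of ramification points over $\mathbb{A}^1$ is nonempty.

At a point with uniformizer $y$ and ramification index $e$, the derivation $\partial$ is a unit times $y^{1-e}\,d/dy$ if $s$ is finite there, and a unit times $y^{1+e}\,d/dy$ otherwise. So the stable valuations which are trivial on $K_0$ are the closed points of $C\setminus R$.

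We shall find a finite extension $K_0'$ of $K_0$ and a nonzero element $f'$ of the function field $K'$ of $C'=C_{K_0'}$ such that:
\begin{enumerate}
\item[(a)] $f'$ is regular outside the preimage of $R$ and vanishes at all points over $s=\infty$;
\item[(b)] $v'(f')\geq0$ whenever $v'$ extends a stable valuation of $K$ which is nontrivial on $K_0$.
\end{enumerate}
The norm $f=N_{K'/K}(f')$ then satisfies (1). It is nonzero and has a zero on $C$, so it has a pole, necessarily at a point of $R$. The order of vanishing $w$ at this point satisfies (2), by the local form of $\partial$ and the equality $\Nil(\partial)=K_0[s]$.

\emph{Genus zero.} Choose $K_0'$ so that $C'$ has a rational point $a$ over $R$ and a rational point $b$ over $\infty$. Let $u$ be a function with divisor $a-b$ and put $f'=\partial u/u$. Then (a) holds because $\partial$ vanishes to order at least two over $\infty$, and (b) is Lemma \ref{lem:log}.

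\emph{Genus $g\geq1$.} By stable reduction \cite[2.24]{dJ}, we can choose $K_0'$, a normal projective model $B$ of $K_0'$ over $k$, and a family of stable pointed curves $\pi:\mathcal{C}\to B$ with generic fiber $C'$. Let $\omega_\pi$ be the relative dualizing sheaf. The rank $g$ bundle $\mathcal{E}=\pi_*\omega_\pi$ is the Hodge bundle of the semi-abelian scheme $\mathrm{Pic}^0_{\mathcal{C}/B}$. For a generically abelian semi-abelian scheme over a normal excellent base, some positive power of the determinant of the Hodge bundle is globally generated (\cite[IX.2.1]{MB}, \cite[V.2.1]{FC}). So there is a nonzero section $\theta$ of $(\det\mathcal{E})^{\otimes m}$ for some $m\geq1$.

Given a basis $\omega_1,\dots,\omega_g$ of $H^0(C',\Omega^1_{C'/K_0'})$, put $h_i=\omega_i/ds$ and write $\theta=\theta_0(\omega_1\wedge\dots\wedge\omega_g)^{\otimes m}$ with $\theta_0\in K_0'$. Define
\[
f'=\theta_0\cdot\bigl(\det(\partial^{j-1}h_i)_{1\leq i,j\leq g}\bigr)^m.
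\]
This element does not depend on the basis. It is nonzero, because the $h_i$ are linearly independent over the field of constants $K_0'$. Every $\partial^{j-1}h_i$ has property (a), hence so does $f'$.

Let $v'$ be as in (b), and let $z$ be its center on the proper $k$-scheme $\mathcal{C}$. Choose the $\omega_i$ to form a basis of $\mathcal{E}$ at $\pi(z)$. Then $v'(\theta_0)\geq0$. On an \'etale neighborhood of $z$ there is a regular function $u$ such that $\omega_\pi$ is generated by $du$ if $\pi$ is smooth at $z$, and by $du/u$ if $z$ is a node of its fiber. The map $\Spec\cO_{v'}\to\mathcal{C}$ lifts to this neighborhood after passing to an extension $v''$ of $v'$ to a finite extension of $K'$. Thus $h_i$ is an $\cO_{v''}$-multiple of $\partial u$ or of $\partial u/u$, where $u\in\cO_{v''}$. Lemma \ref{lem:log} gives $v'(h_i)\geq0$, and then $v'(\partial^jh_i)\geq0$ for all $j$. This proves (b).
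\end{proof}

\begin{thm}\label{thm:rational}
Rational $\Ga$-actions on a variety $X$ correspond bijectively to the $k$-derivations $\partial$ of $K_X$ with algebraic flow for which there is a normal variety $X'$, birational to $X$, such that $\partial$ is a vector field on $X'$ and is locally nilpotent on $\Gamma(X',\cO_{X'})$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.5]{DL}, we must show that these are the rationally integrable derivations. We may assume $\partial\neq0$. If $\partial$ is rationally integrable, then $K_X=K_0(s)$ with $\partial s=1$ \cite[Section 1]{DL}. We take $X'=Y\times\mathbb{A}^1$, for a normal affine model $Y$ of $K_0$.

Conversely, given $X'$, its prime divisors define stable valuations. If $\partial$ were not rationally integrable, the element $f$ of Proposition \ref{prop:function} would be regular on $X'$ by (1), and would lie outside $\Nil(\partial)$ by (2).
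\end{proof}

\section{Regular actions on arbitrary varieties}

\subsection{The Hodge algebra}

Let $\Omega^p_X$ be the sheaf of K\"ahler $p$-forms on a reduced scheme $X$. A vector field $\xi$ defines an $\cO_X$-linear contraction $\iota_\xi:\Omega^p_X\to\Omega^{p-1}_X$ and a Lie derivative $d\iota_\xi+\iota_\xi d$, which we also denote by $\xi$. The Lie derivative is a $k$-linear endomorphism of the sheaf $\Omega^p_X$ and satisfies the Leibniz rule. It therefore acts on the cohomology of this sheaf, with or without supports, compatibly with restriction and with the long exact sequence of a closed subset.

\begin{defn}\label{def:hodge}
Put $X_0=X$, and let $X_{i+1}$ be the singular locus of $X_i$ with its reduced structure. The \emph{Hodge algebra} of $X$ is
\[
\Hdg(X)=\bigoplus_{i\geq0}\bigoplus_{q\geq0}H^q(X_i,\Omega^q_{X_i}).
\]
\end{defn}

By (F1), every vector field on $X$ acts on $\Hdg(X)$. Cup product makes $\Hdg(X)$ a commutative algebra, but we only use its structure of $\Gamma(X,\cO_X)$-module. Suppose that a Lie algebra $\fg$ acts compatibly on a $k$-algebra $A$ and on an $A$-module $M$. We say that $M$ is \emph{locally finite over $A$} if it is a union of $\fg$-stable finitely generated $A$-submodules. For $A=k$ this is the usual notion of local finiteness.

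From now on $k$ is algebraically closed, except in Theorem \ref{thm:main} and Corollary \ref{cor:finite}. We let $G$ be a connected algebraic group with neutral element $e$ and Lie algebra $\fg$. A rational action of $G$ on a reduced scheme means a rational action on each irreducible component. We use the same letter for $\xi\in\fg$ and for its velocity field.

\begin{lem}\label{lem:rep}
If $G$ acts regularly on a reduced scheme $Y$, then $\fg$ acts locally finitely on each $H^q(Y,\Omega^p_Y)$. For $G=\Ga$ it acts locally nilpotently.
\end{lem}

\begin{proof}
The automorphism $(g,y)\mapsto(g,g\cdot y)$ of $G\times Y$ acts on
\[
R^q\mathrm{pr}_{G*}\Omega^p_{G\times Y/G}=\cO_G\otimes_kH^q(Y,\Omega^p_Y).
\]
This makes $H^q(Y,\Omega^p_Y)$ a representation of the algebraic group $G$, hence a union of finite dimensional ones. Restricting to the first order neighborhood of $e$ identifies its differential, up to sign, with the Lie derivative. Finally, finite dimensional representations of $\Ga$ are unipotent.
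\end{proof}

The next lemma is a form of Zaitsev's completion \cite{Za}; see also \cite[Theorem 3]{Kr} and \cite[Proposition 2.4]{DL}. We include a proof, whose second half follows these sources, because we need it for reducible schemes.

\begin{lem}\label{lem:completion}
Let $\alpha$ be a rational action of $G$ on a reduced scheme $X$ whose velocity fields preserve $\cO_X$. Then there is an equivariant open immersion of $X$ into a reduced scheme $\widehat X$ with a regular $G$-action, such that $G\cdot X=\widehat X$.
\end{lem}

\begin{proof}
Let $x\in X(k)$ and $f\in\cO_{X,x}$, and let $S$ be the local ring of $G\times X$ at $(e,x)$. Its completion along $\{e\}\times X$ is $\widehat S=\cO_{X,x}[[t_1,\dots,t_r]]$, where $r=\dim G$. In characteristic zero, $\fg$ generates the algebra of distributions of $G$ at $e$. So the Taylor coefficients of $\alpha^*f$ along $\{e\}\times X$ are linear combinations of elements $\xi_1\cdots\xi_jf$ with $\xi_i\in\fg$, and the Taylor series lies in $\widehat S$. Write $\alpha^*f=a/b$, with $a,b\in S$ and $b$ a nonzerodivisor. By faithful flatness $a\in b\widehat S\cap S=bS$, so $\alpha^*f\in S$. Thus $\alpha$ is defined along $\{e\}\times X$.

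It follows that $(g,x)\mapsto(g,g\cdot x)$ and its inverse $(g,x)\mapsto(g,g^{-1}\cdot x)$ are both defined along $\{e\}\times X$. So for each $x$, the birational map $\alpha_h$ is a local isomorphism at $x$ for all $h$ in a dense open subset of $G$. Let $g\in G(k)$ and let $(x,y)$ be a closed point of the closure of the graph of $\alpha_g$. Choose $h$ such that $\alpha_{hg}$ is a local isomorphism at $x$ and $\alpha_h$ is one at $y$. Then $\alpha_{hg}(x)=\alpha_h(y)$, so $\alpha_g=\alpha_h^{-1}\alpha_{hg}$ is a local isomorphism at $x$ with value $y$. Hence $\alpha_g$ is an isomorphism between two open subsets of $X$, with closed graph in $X\times X$.

Glue copies $gX$ of $X$, for $g\in G(k)$, along these isomorphisms. The result $\widehat X$ is reduced, separated and locally of finite type, and $G(k)$ acts on it by automorphisms. The rational action on $\widehat X$ is defined along $\{e\}\times X$, hence everywhere, by the identity $\alpha(g_1gg_2^{-1},g_2x)=g_1\alpha(g,x)$. Finally, $\widehat X=G\cdot X$ is quasi-compact.
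\end{proof}

\subsection{Cohomology classes attached to the boundary}

\begin{lem}\label{lem:pole}
Let $\xi$ be a derivation of a $k$-algebra $\cO$, and let $x\in\cO$ be such that $\xi(x)$ is a unit. Let $M$ be an $\cO$-module with a compatible action of $\xi$, in which every element is killed by a power of $x$. If $\mu\in M$ is nonzero, then the elements $\xi^j\mu$, $j\geq0$, are linearly independent over $k$, and no single power of $x$ kills them all.
\end{lem}

\begin{proof}
Let $n=o(\mu)\geq1$ be the least integer with $x^n\mu=0$. Applying $\xi$ gives $x^n\xi\mu=-n\,\xi(x)x^{n-1}\mu$, which is nonzero and killed by $x$. So $o(\xi\mu)=n+1$, and by induction $o(\xi^j\mu)=n+j$. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:boundary}
Let $G$ act regularly on a reduced scheme $\widehat Y$, and let $Y$ be an open subset with $G\cdot Y=\widehat Y$. Suppose that $\widehat Y$ is smooth along $W=\widehat Y\setminus Y$.
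\begin{enumerate}
\item Every function in a finite dimensional $\fg$-stable subspace of $\Gamma(Y,\cO_Y)$ extends to $\widehat Y$.
\item If $W$ has an irreducible component of codimension $c$, then $c\geq1$ and $H^{c-1}(Y,\Omega^{c-1}_Y)$ is not locally finite over $\Gamma(\widehat Y,\cO_{\widehat Y})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_0$ be a component of $W$, and let $(\cO,\fm)$ be the local ring of $\widehat Y$ at its generic point $\eta$. It is regular, of some dimension $c$. Since $W$ contains no orbit, $W_0$ is not $G$-stable. By (F1), some $\xi\in\fg$ does not preserve $\fm$. Hence $c\geq1$, and $\cO$ has regular parameters $x_1,\dots,x_c$ such that $\xi(x_1)$ is a unit.

If $c=1$, Lemma \ref{lem:pole} applied to $\mathrm{Frac}(\cO)/\cO$ shows that a function as in (1) has no pole along $W_0$. As $\widehat Y$ is smooth along $W$, this proves (1).

For (2), consider the exact sequence and the localization map
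\begin{gather*}
H^{c-1}(Y,\Omega^{c-1}_Y)\xrightarrow{\ \delta\ }H^c_W(\widehat Y,\Omega^{c-1}_{\widehat Y})\xrightarrow{\ \epsilon\ }H^c(\widehat Y,\Omega^{c-1}_{\widehat Y}),\\
\rho:H^c_W(\widehat Y,\Omega^{c-1}_{\widehat Y})\longrightarrow M=H^c_{\fm}(\Omega^{c-1}_{\widehat Y,\eta}).
\end{gather*}
All three maps commute with $\xi$ and are linear over $\Gamma(\widehat Y,\cO_{\widehat Y})$. Recall that for a free $\cO$-module $F$ we have $H^c_\fm(F)=\varinjlim F/(x_1^n,\dots,x_c^n)F$, with injective transition maps. We write $[\omega/x]$ for the class of $\omega\in F$ at the stage $n=1$. It is nonzero if $\omega\notin\fm F$.

Since $W_0$ is closed in $\widehat Y$ and lies in the smooth locus, it has a Hodge cycle class with supports
\[
\mathrm{cl}(W_0)\in H^c_{W_0}(\widehat Y,\Omega^c_{\widehat Y}),
\]
whose localization at $\eta$ is $\pm[dx_1\wedge\dots\wedge dx_c/x]$; see \cite{Gr} or \cite[\S3.1]{CR}. Let $\gamma$ be the image of $\iota_\xi\mathrm{cl}(W_0)$ in $H^c_W(\widehat Y,\Omega^{c-1}_{\widehat Y})$. The $dx_i$ are part of a basis of $\Omega^1_{\widehat Y,\eta}$, and the coefficient of $dx_2\wedge\dots\wedge dx_c$ in $\iota_\xi(dx_1\wedge\dots\wedge dx_c)$ is the unit $\xi(x_1)$. Therefore $\rho(\gamma)\neq0$.

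By Lemma \ref{lem:rep}, there is a nonzero polynomial $P$ over $k$ such that $P(\xi)\epsilon(\gamma)=0$. Hence $P(\xi)\gamma=\delta(\beta)$ for some $\beta\in H^{c-1}(Y,\Omega_Y^{c-1})$. The element $\mu=\rho\delta(\beta)=P(\xi)\rho(\gamma)$ is nonzero by Lemma \ref{lem:pole}. Suppose that $\beta$ lies in a $\xi$-stable finitely generated $\Gamma(\widehat Y,\cO_{\widehat Y})$-submodule. One power of $x_1$ kills the image of this submodule in $M$, and so kills all the $\xi^j\mu$. This contradicts Lemma \ref{lem:pole}.
\end{proof}

\subsection{Criteria for regularity}

\begin{thm}\label{thm:group}
Let a connected algebraic group $G$ act rationally on a reduced scheme $X$, with velocity fields preserving $\cO_X$. Let $A\subset\Gamma(X,\cO_X)$ be a $\fg$-stable subalgebra on which $\fg$ acts locally finitely. The following are equivalent.
\begin{enumerate}
\item[(a)] The action is regular.
\item[(b)] The Lie algebra $\fg$ acts locally finitely on $\Hdg(X)$.
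\item[(c)] The module $\Hdg(X)$ is locally finite over $A$.
\end{enumerate}
\end{thm}

\begin{proof}
A regular action preserves every $X_i$, so (a) implies (b) by Lemma \ref{lem:rep}. The $A$-module generated by a $\fg$-stable subspace is $\fg$-stable, so (b) implies (c).

Assume (c), and let $\widehat X$ be given by Lemma \ref{lem:completion}. We must show that $Z=\widehat X\setminus X$ is empty. If it is not, let $i$ be the largest index such that $Z$ meets the iterated singular locus $\widehat Y=(\widehat X)_i$. This locus is $G$-stable, and $Y=\widehat Y\cap X$ equals $X_i$. We have $G\cdot Y=\widehat Y$, and $\widehat Y$ is smooth along the nonempty set $\widehat Y\setminus Y$ by the choice of $i$. By Proposition \ref{prop:boundary}(1), the image of $A$ in $\Gamma(Y,\cO_Y)$ lies in $\Gamma(\widehat Y,\cO_{\widehat Y})$. So (c) implies that every $H^q(Y,\Omega^q_Y)$ is locally finite over the latter ring. This contradicts Proposition \ref{prop:boundary}(2).
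\end{proof}

For $G=\mathbb{G}_m$, this extends the semi-affine criterion of \cite{CL} to all varieties. For $G=\Ga$, we combine it with Proposition \ref{prop:function} to obtain our main result.

\begin{thm}\label{thm:main}
Let $X$ be a variety over a field $k$ of characteristic zero, let $A=\Gamma(X,\cO_X)$, and let $\partial$ be a vector field on $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\partial$ is the velocity field of a regular $\Ga$-action on $X$.
\item[(b)] $\partial$ has algebraic flow and is locally nilpotent on $\Hdg(X)$.
\item[(c)] $\partial$ has algebraic flow and is locally nilpotent on $A$, and $\Hdg(X)$ is a union of $\partial$-stable finitely generated $A$-modules.
\end{enumerate}
Regular $\Ga$-actions on $X$ correspond bijectively to such vector fields.
\end{thm}

\begin{proof}
An action is determined by its velocity field, its comorphism being $\exp(t\partial)$. In particular, (a) descends from the algebraic closure of $k$ by Galois descent. The formation of $\Hdg(X)$ commutes with this field extension. So we may assume that $k$ is algebraically closed. Then (a) implies (b) by Lemma \ref{lem:rep}, and (b) clearly implies (c).

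We prove that (c) implies (a) more generally for a reduced scheme $X$ and any $\partial$-stable subalgebra $A\subset\Gamma(X,\cO_X)$, by induction on $\dim X$. The case of dimension zero is trivial. By Lemma \ref{lem:restriction}, the hypotheses pass to $X_1$ and the image of $A$ in $\Gamma(X_1,\cO_{X_1})$. So $\partial$ generates a regular action on $X_1$. By Theorem \ref{thm:group} and \cite[Theorem 1.5]{DL}, it remains to show that $\partial$ is rationally integrable on every irreducible component of $X$.

Suppose that this fails on a component $Y$, and take $f\in K_Y$ and $w$ as in Proposition \ref{prop:function}. Let $\nu:X^\nu\to X$ be the normalization. Since $\partial$ lifts to $X^\nu$, the function $f$ is regular on the normalization of $Y$. Extend it by zero to the other components of $X^\nu$.

Let $T$ be an irreducible component of $\nu^{-1}(X_1)$, with its reduced structure. By (F1), $T$ is invariant and $\nu(T)$ is a $\Ga$-stable subvariety of $X_1$. By (F3), $\partial$ is locally nilpotent on the coordinate ring of some nonempty affine open subset of $\nu(T)$. By (F2), the same holds for the preimage of this subset in $T$. Hence a power of $\partial$ kills $f|_T$.

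It follows that $\partial^Nf$ vanishes on the set $\nu^{-1}(X_1)$ for some $N$. This set contains the zero locus of the conductor of $\nu$. So some power $h=(\partial^Nf)^m$, with $m\geq1$, is a section of the conductor, and in particular belongs to $\Gamma(X,\cO_X)$. Apply $w$ to functions on $X$ by restricting them to $Y$. Proposition \ref{prop:function}(2) gives $w(h)<0$ and $w(\partial^jh)\to-\infty$. It also gives $w\geq0$ on $A$, so that $w$ is bounded below on every finitely generated $A$-submodule of $\Gamma(X,\cO_X)$. Thus $h$ lies in no such submodule which is $\partial$-stable. Since $\Gamma(X,\cO_X)$ is a direct summand of $\Hdg(X)$, this contradicts (c).
\end{proof}

\begin{example}
By Lemma \ref{lem:structure}, a nonzero vector field has algebraic flow if and only if it has both $\dim X-1$ algebraically independent rational first integrals and a rational function $s$ with $\partial s=1$. Neither requirement can be dropped from Theorem \ref{thm:main}. The field $x\,\partial/\partial x$ on $\mathbb{P}^1$ satisfies the first and acts by zero on $\Hdg(\mathbb{P}^1)$. The field $\partial/\partial s+x\,\partial/\partial x$ on $\mathbb{A}^1\times\mathbb{P}^1$ satisfies the second and is locally nilpotent on $\Hdg(\mathbb{A}^1\times\mathbb{P}^1)=k[s]\otimes\Hdg(\mathbb{P}^1)$. In both cases $\exp(t\partial)(x)=e^tx$, so neither field generates a $\Ga$-action.
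\end{example}

\begin{rem}
We do not know whether Theorem \ref{thm:main} remains true for singular varieties if the summands with $i\geq1$ are omitted from Definition \ref{def:hodge}.
\end{rem}

\section{Applications}

\subsection{Two cases where the criterion simplifies}

\begin{cor}\label{cor:finite}
Let $X$ be a variety over a field of characteristic zero and let $A=\Gamma(X,\cO_X)$.
\begin{enumerate}
\item Suppose that $\Hdg(X)$ is a finitely generated $A$-module, as is the case if $X$ is semi-affine. Then regular $\Ga$-actions on $X$ correspond to vector fields which have algebraic flow and are locally nilpotent on $A$.
\item Suppose that $A$ has transcendence degree $\dim X$. Then regular $\Ga$-actions on $X$ correspond to vector fields which are locally nilpotent on $\Hdg(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $X$ is semi-affine, then $A$ is finitely generated \cite{GL}, and the cohomology groups of coherent sheaves on $X$ are finite $A$-modules by properness. Assertion (1) follows from Theorem \ref{thm:main}(c). In (2), the flow is automatically algebraic by Lemma \ref{lem:structure}.
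\end{proof}

\begin{example}\label{ex:bundle}
Let $E$ be a complex elliptic curve and let $L$ be a non-torsion line bundle of degree zero on $E$. Then $H^*(E,L^m)=0$ for all $m\neq0$. For $b\geq1$, let $\pi:Y_b\to E$ be the total space of $L^{\oplus b}$. The sheaf $\pi_*\cO_{Y_b}$ is the direct sum of $\cO_E$ and of negative powers of $L$. The sheaf $\Omega^p_{Y_b}$ has a finite filtration with quotients of the form $\pi^*L^{-j}$, where $0\leq j\leq p$. So $\Gamma(Y_b,\cO_{Y_b})=\mathbb{C}$, and all the groups $H^q(Y_b,\Omega^p_{Y_b})$ are finite dimensional. By the K\"unneth formula, Corollary \ref{cor:finite}(1) applies to $\mathbb{A}^n\times Y_b$, although this variety is not semi-affine.
\end{example}

\subsection{The locus of incomplete orbits}

For a rational $\Ga$-action $\alpha$ on $X$, let $I\subset X$ be the constructible set of points $x$ such that $\alpha$ is not defined on the whole of $\Ga\times\{x\}$.

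\begin{prop}
Let $\partial$ be a rationally integrable vector field on a smooth variety $X$, and suppose that the associated action is not regular. Then the codimension of $I$ in $X$ is the least $q$ such that $\partial$ is not locally nilpotent on $H^q(X,\Omega^q_X)$.
\end{prop}

\begin{proof}
The variety $\widehat X$ of Lemma \ref{lem:completion} is smooth, being covered by translates of $X$. Let $c$ be the codimension of $Z=\widehat X\setminus X$. As $\widehat X$ is separated, $\alpha$ is defined at $(t,x)$ exactly when $t\cdot x\in X$. Thus $I=X\cap(\Ga\cdot Z)$. No component $Z_0$ of $Z$ is stable, so $\Ga\cdot Z_0$ is irreducible of dimension $\dim Z_0+1$, and it meets $X$. Hence $I$ has codimension $c-1$.

The cohomology of a locally free sheaf with supports in $Z$ vanishes in degrees less than $c$. For $q<c-1$ we therefore have $H^q(X,\Omega^q_X)=H^q(\widehat X,\Omega^q_{\widehat X})$, on which $\partial$ is locally nilpotent by Lemma \ref{lem:rep}. For $q=c-1$ it is not, by Proposition \ref{prop:boundary}(2).
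\end{proof}

\begin{example}
Every degree $q<\dim X$ is needed in Theorem \ref{thm:main}. Take $\partial=\partial/\partial x_1$ on $X=\mathbb{A}^n\setminus\{x_1=\dots=x_{q+1}=0\}$. Then $H^j(X,\Omega^j_X)=0$ for $j\neq0,q$, and $\Gamma(X,\cO_X)=k[x_1,\dots,x_n]$ if $q\geq1$. So local nilpotency fails in degree $q$ only. For the punctured plane of \cite[Example 2.3]{DL}, it fails on the \v{C}ech class of $dx_2/(x_1x_2)$.
\end{example}

\subsection{The cohomology of the structure sheaf}

For quasi-affine varieties, the classical correspondence holds with the coordinate ring replaced by $H^*(X,\cO_X)$.

\begin{prop}
A vector field $\partial$ on a quasi-affine variety $X$ generates a regular $\Ga$-action if and only if it is locally nilpotent on $H^q(X,\cO_X)$ for all $q\geq0$.
\end{prop}

\begin{proof}
The condition is necessary by Lemma \ref{lem:rep}. Conversely, choose a finitely generated $\partial$-stable subalgebra $B\subset\Gamma(X,\cO_X)$, large enough for $X\to V=\Spec B$ to be an open immersion. Then $\Ga$ acts on $V$, and we must show that $Z=V\setminus X$ is stable.

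Suppose that a component of $Z$ is not stable. Let $(\cO,\fm)$ be the local ring of $V$ at its generic point, and let $c=\dim\cO\geq1$. By (F1), there is $x\in\fm$ such that $\partial x$ is a unit. The $B$-module $H^c_Z(V,\cO_V)$ localizes to $H^c_\fm(\cO)$, which is nonzero by Grothendieck's nonvanishing theorem. By Lemma \ref{lem:pole}, $\partial$ is therefore not locally nilpotent on $H^c_Z(V,\cO_V)$. But this module is a quotient of $H^{c-1}(X,\cO_X)$, because $V$ is affine. This is a contradiction.
\end{proof}

One might hope that $H^*(X,\cO_X)$ detects regularity on every variety once rational integrability is assumed. This is false, and no bound on the degree of the forms that is independent of the dimension repairs it.

\begin{example}
With the notation of Example \ref{ex:bundle}, identify $E$ with the zero section of $Y_b$. Put
\[
\widehat X=\Spec\mathbb{C}[x]\times Y_b,\qquad Z=\{0\}\times E,\qquad X=\widehat X\setminus Z,\qquad\partial=\partial/\partial x.
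\]
Then $X$ is smooth and quasi-projective of dimension $b+2$. The vector field $\partial$ is rationally integrable, and its action on $X$ is not regular, since $Z$ is not stable under translations.

The only nonzero local cohomology sheaf of $\cO_{\widehat X}$ along $Z$ is in degree $b+1$. Its direct image on $E$ is spanned locally by the monomials with negative exponents in $x$ and in all $b$ fiber coordinates. So it is a direct sum of line bundles $L^m$ with $m\geq b$. On the other hand, $\Omega^p_{\widehat X}$ has a finite filtration whose quotients are pull-backs of bundles $L^{-j}$ with $0\leq j\leq p$. For $p<b$ we always have $m-j>0$, so $H^*_Z(\widehat X,\Omega^p_{\widehat X})=0$. Hence
\[
H^*(X,\Omega^p_X)=H^*(\widehat X,\Omega^p_{\widehat X})\qquad\text{for all }p\leq\dim X-3,
\]
and $\partial$ is locally nilpotent on all these groups by Lemma \ref{lem:rep}. For $b=1$ we obtain a smooth threefold on which $H^*(X,\cO_X)$ does not detect that the action fails to be regular.
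\end{example}

\end{document}
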